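\documentclass[12pt]{article}
\usepackage{amsmath,amsfonts,amssymb,latexsym}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{remark}[lemma]{Remark}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\newcommand{\proofend}{$\Box$\bigskip}
\newcommand{\Z}{{\mathbb Z}}
\def\proof{\paragraph{Proof.}}

\begin{document}
\title{Periodic trajectories near the triangle $(\pi/8,\pi/8,3\pi/4)$}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\section{Introduction} \label{intro}

The symbolic orbit of a periodic billiard trajectory in a triangle is the cyclic word formed by the sides that it hits. The set of triangles in which a given word occurs is called its {\it orbit tile}. Covering the space of triangles by tiles is the standard way of producing periodic trajectories: it has reached all triangles with angles up to $100^\circ$ \cite{S2}, and then up to $112.3^\circ$ \cite{GMMT}. A recent preprint of G.~Forni \cite{Fo} obtains a periodic trajectory in every polygon by an indirect argument. This leaves a quantitative question. Does a neighborhood of a given triangle have a {\it finite} covering by tiles? Equivalently, is the shortest period locally bounded?

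R.~Schwartz \cite{S1} showed that the answer is no for the right triangle $(\pi/6,\pi/3,\pi/2)$. W.~P.~Hooper and R.~Schwartz \cite{HS} found candidates inside the obtuse region. They proved that every triangle close enough to an isosceles one has a periodic trajectory. The difficult points in their proof are the Veech triangles $V_n$, with two angles equal to $\pi/2n$, near which they use an infinite family of tiles. They showed that $V_n$ is interior to a single tile unless $n$ is a power of two, and they conjectured that at the powers of two infinitely many tiles are needed. To prove this one has to exclude all words at once, and a computer search cannot do that.

We prove this statement for $V_4=(\pi/8,\pi/8,3\pi/4)$, the first obtuse triangle in the sequence. To our knowledge, it is the first obtuse triangle near which the shortest period is shown to be unbounded. For $n=8,16,\dots$ we fall short of the conjecture. There we prove its analog for stable trajectories along the isosceles line, and Section \ref{further} explains what is missing.

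Our method comes from the study of the regular pentagon by D.~Davis, D.~Fuchs and S.~Tabachnikov \cite{DFT}. They attach an integer vector to every periodic direction, show that the Veech group transforms these vectors by a linear recursion, and read off from a congruence whether a trajectory closes up. They also present symbolic orbits as walks on a linear graph, following J.~Smillie and C.~Ulcigrai \cite{SU}. In our case the vector consists of winding numbers, and the walks record the limits of trajectories of nearby triangles.

Let us describe the setting. Write $T(x_1,x_2)$ for the triangle with angles $x_1,x_2,\pi-x_1-x_2$. Two copies of it glue to a sphere; removing the three vertices we get a flat surface $S$. A periodic trajectory is a closed geodesic on $S$ (we traverse it twice if its period is odd). Its homology class is the pair $(w_1,w_2)$ of winding numbers about the first two vertices, and depends only on the word. The holonomy along this geodesic rotates by $\pm2(w_1x_1+w_2x_2)$, so that
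\begin{equation} \label{lines}
w_1x_1+w_2x_2\in\pi\Z .
\end{equation}
A word is {\it stable} if $w_1=w_2=0$. By (\ref{lines}), the tile of any other word lies in finitely many lines. In particular, a trajectory that survives all small perturbations of the triangle has a stable word. We shall use the combinations
$$
a=\frac{w_2-w_1}{2},\qquad b=w_1+w_2 .
$$

From now on $n\ge4$ is even, $\vartheta=\pi/2n$, and $T_\varepsilon=T(\vartheta+\varepsilon,\vartheta+\varepsilon)$; thus $T_0=V_n$. The unfolding $X$ of $V_n$ consists of two regular $2n$-gons $\Pi_1,\Pi_2$ with horizontal top sides and centers $c_1,c_2$; every side of $\Pi_1$ is glued to the opposite side of $\Pi_2$. Joining the centers to the vertices, and to each other across the sides, cuts $X$ into $4n$ copies of $V_n$. The centers and the vertices are the {\it marked points}. Saddle connections may end at any of them. Their complement $X^\circ$ covers $S$, so $w_1,w_2,a,b$ are defined on $H_1(X^\circ,\Z)$. Explicitly, $w_i\cdot\pi/n$ is the total counterclockwise angle swept about $c_i$ inside $\Pi_i$.

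Two symmetries will be used throughout. The translation $\tau$ exchanges the polygons, and hence exchanges $w_1$ and $w_2$. The map $\iota$ rotates each polygon by $\pi$ and preserves $w_1$ and $w_2$.

\section{Statements of results} \label{results}

\subsection{Periods}

Here is the main result.

\begin{theorem} \label{main}
For every $N$ there is $\varepsilon_0>0$ with the following property. If $0<\varepsilon<\varepsilon_0$, and $\delta\ne0$ is sufficiently small (depending on $\varepsilon$), then the triangle
$$
T\left(\frac{\pi}{8}+\varepsilon,\ \frac{\pi}{8}+\varepsilon+\delta\right)
$$
has no periodic billiard trajectory of period at most $N$. In particular, no neighborhood of $V_4$ is covered by finitely many orbit tiles, stable or not.
\end{theorem}

The condition $\delta\neq0$ is necessary, since all obtuse isosceles triangles share a short unstable trajectory. For the higher powers of two we have a weaker statement.

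\begin{theorem} \label{stable}
Let $n\ge4$ be a power of two. The shortest period of a trajectory with a stable word in the isosceles triangle $T_\varepsilon$ tends to infinity as $\varepsilon\to0^+$.
\end{theorem}

\subsection{Windings} \label{windings}

Number the sides of each polygon counterclockwise by residues modulo $2n$, the top side being $0$. For $1\le p\le 2n-1$, {\it strip $p$} is the convex hull of the sides $\lceil p/2\rceil$ and $-\lfloor p/2\rfloor$. It is horizontal for even $p$ and makes the angle $\vartheta$ with the horizontal for odd $p$. We call these the {\it side direction} and the {\it diagonal direction}, and orient both to the right.

Strip $p$ of $\Pi_1$ and strip $2n-p$ of $\Pi_2$ form a cylinder $C_p$. Its circumference is $2\cot\vartheta$ times its height, and $\tau C_p=C_{2n-p}$. The cores of $C_p$ and $C_{p+1}$ cross once, at the midpoint of a side, and there are no other crossings between cores. The core of $C_n$ passes through both centers. For $p\neq n$ the core lies in $X^\circ$, and we denote its homology class by $C_p$ as well.

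Since the moduli are equal, there are two affine automorphisms of $X$ that twist once in each cylinder of a given direction and fix the boundaries of these cylinders. Let $A$ be the one for the odd cylinders and $B$ the one for the even cylinders. We choose their senses so that, for the unit vectors $e$ and $u$ in the side and diagonal directions,
$$
A:\ e\mapsto e+2\cos\vartheta\cdot u,\qquad B:\ u\mapsto u+2\cos\vartheta\cdot e .
$$
Both commute with $\tau$ and $\iota$. The map $A$ fixes the centers, and $B$ exchanges them. Let $G$ be the group generated by $A$ and $B$.

To $\varphi\in G$ we assign the vector $(a_1,\dots,a_{n-1};\rho)$, where $a_p=a(\varphi C_p)$, and $\rho$ equals $-n$ if $\varphi$ fixes the centers and $n$ if it exchanges them.

\begin{theorem} \label{recursion}
(i) One has $b(\varphi C_p)=0$ for all $\varphi\in G$ and $p\ne n$.\\
(ii) The vector of the identity is $(1,2,\dots,n-1;-n)$.\\
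(iii) Put $a_0=0$ and $a_n=\rho$. Passing from $\varphi$ to $\varphi A$ replaces $a_p$ by $a_{p-1}+a_p+a_{p+1}$ for every even $p$ with $0<p<n$. Passing from $\varphi$ to $\varphi B$ does the same for every odd $p<n$, and then changes the sign of $\rho$. The other entries stay the same.
\end{theorem}

For example, if $n=4$ then the vectors of the identity, $B$, $BA$ and $BAB$ are
$$
(1,2,3;-4),\qquad (3,2,1;4),\qquad (3,6,1;4),\qquad (9,6,11;-4).
$$

\begin{corollary} \label{signs}
(i) If $n$ is a power of two, then $a_1,\dots,a_{n-1}$ are non-zero for every $\varphi\in G$.\\
(ii) If $n=4$, then $a_1$ and $a_3$ have the same sign for every $\varphi\in G$.
\end{corollary}

\proof
(i) We claim that there are odd integers $r,r'$ such that, modulo $n$, one has $a_p\equiv rp$ for odd $p$ and $a_p\equiv r'p$ for even $p$. For the identity, $r=r'=1$. The moves $A^{\pm1}$ replace $r'$ by $r'\pm2r$, and the moves $B^{\pm1}$ replace $r$ by $r\pm2r'$; here we use that $a_0\equiv a_n\equiv0$. This proves the claim. An odd multiple of $p$, $0<p<n$, is not divisible by $n$.

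(ii) Consider the relations
$$
a_2\equiv2\bmod4,\qquad a_1+a_3\equiv4\bmod8,\qquad a_3-a_1+\rho/2=0 .
$$
They hold for the identity. The move $A$ adds $a_1+a_3$ to $a_2$. The move $B$ adds $2a_2+\rho$ to $a_1+a_3$ and does not change $a_3-a_1+\rho/2$. Since $\rho=\pm4$, both moves and their inverses preserve the relations. Hence $|a_1+a_3|\ge4>2=|a_3-a_1|$, that is, $a_1a_3>0$.
\proofend

\begin{remark}
{\rm Part (i) recovers the theorem of \cite{HS} that $V_n$ itself has no stable trajectory when $n$ is a power of two. The idea of using a congruence invariant of the Veech group for this purpose is theirs.}
\end{remark}

\subsection{Symbolic orbits near $V_n$}

Say that a word {\it touches} a triangle if the triangle lies in the closure of its tile. A stable word lifts to a closed curve in $X^\circ$. The next theorem restricts the homology class of this curve, and it holds for every even $n\ge4$.

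\begin{theorem} \label{confine}
Let $W$ be a stable word that touches $T_\varepsilon$ for a sequence of positive $\varepsilon$ tending to $0$. Then, up to reversal of orientation and the action of $\tau$, a lift of $W$ has the homology class
$$
\sum_p m_p\,\varphi C_p ,
$$
where $\varphi\in G$, the indices $p<n$ all have the same parity, and the integers $m_p\ge0$ are not all zero. If $W$ actually occurs in these triangles $T_\varepsilon$, then exactly one $m_p$ is non-zero.
\end{theorem}

Informally, a trajectory of bounded period cannot cross the middle of the chain $C_1,\dots,C_{2n-1}$. This uses the sign of $\varepsilon$: for $\varepsilon>0$ the centers become cone points of negative curvature.

\section{Proofs} \label{proofs}

\subsection{The double polygon and its Veech group} \label{veech}

In the basis $e,u$, the derivatives of $A$ and $B$ are
$$
\left(\begin{array}{cc}1&0\\ 2\cos\vartheta&1\end{array}\right),\qquad
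\left(\begin{array}{cc}1&2\cos\vartheta\\ 0&1\end{array}\right).
$$
They generate the triangle group $(n,\infty,\infty)$, a lattice whose two cusps are represented by $e$ and $u$. We use the following theorem of Veech \cite{Ve}: if the affine automorphisms of a flat surface that preserve the set of marked points have derivatives containing a lattice, then the direction of every saddle connection and of every closed geodesic is a cusp of that lattice. Thus every such direction on $X$ is the image of the side direction or of the diagonal direction under some $\varphi\in G$.

Let us prove Theorem \ref{recursion}. The involution $\iota\tau$ maps the cylinder $C_p$ to itself and reverses its core. It commutes with $\varphi$ and preserves $b$. Hence $b(\varphi C_p)=-b(\varphi C_p)$ for $p\ne n$, which is (i).

For $p<n$, the core of $C_p$ passes over $c_1$ and under $c_2$, and it has $(w_1,w_2)=(-p,p)$. This is (ii).

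A Dehn twist adds the class of its core to the class of a curve that crosses the core once (the signs are fixed by our choice of senses). Therefore
$$
AC_p=C_{p-1}+C_p+C_{p+1}\quad (p<n\ \mbox{even}),
$$
and $BC_p$ is given by the same formula for odd $p<n-1$, with $C_0=0$. Each twist fixes the classes $C_p$, $p<n$, of its own direction.

It remains to find $BC_{n-1}$. Use coordinates $(\xi,\eta)\in({\mathbb R}/\Z)\times[-\frac12,\frac12]$ on $C_n$ in which $c_1=(\frac14,0)$ and $c_2=(\frac34,0)$. The core of $C_{n-1}$ crosses $C_n$ along the segment from $(-\frac14,-\frac12)$ to $(\frac14,\frac12)$. Since $B(\xi,\eta)=(\xi+\eta+\frac12,\eta)$, the image of this segment runs from $(-\frac14,-\frac12)$ to $(\frac54,\frac12)$. Consequently
$$
BC_{n-1}=C_{n-2}+C_{n-1}+Z,
$$
where $Z$ goes once around $C_n$, under $c_1$ and over $c_2$.

Let $\ell_i$ be a small counterclockwise loop about $c_i$. Then $Z-\tau Z=\ell_1-\ell_2$ and $a(\ell_1-\ell_2)=-2n$. As $\tau$ commutes with $\varphi$ and changes the sign of $a$, we get
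$$
2a(\varphi Z)=a\big(\varphi(\ell_1-\ell_2)\big)=2\rho .
$$
Applying the function $a\circ\varphi$ to the formulas for $AC_p$ and $BC_p$ gives (iii).

\subsection{Limits of trajectories as walks on graphs} \label{walks}

The rest of the work is the proof of Theorem \ref{confine}. Let $W$ be as in that theorem.

Unfolding a triangle along $W$ gives a periodic corridor of triangles. Since $W$ is stable, the period of the corridor acts by a translation. A trajectory with the word $W$ unfolds to a line parallel to this translation, with the vertices of one wall of the corridor strictly to its left and those of the other wall strictly to its right; compare \cite{S1,S2}. If $W$ touches a triangle then, passing to the limit, we get such a line with non-strict inequalities. The translation does not degenerate in the limit, because a periodic trajectory meets all three sides.

Choose trajectories with the word $W$ in triangles tending to $V_n$, and carry them to $X^\circ$ by the piecewise affine identification of the triangles. Along a subsequence, their crossing points with the edges of the corridor converge. The limit is a closed curve on $X$ that unfolds to a straight line. After reversing $W$ if necessary, its direction is $\varphi(e)$ or $\varphi(u)$ for some $\varphi\in G$. We name all cylinders and saddle connections of this direction by their preimages under $\varphi$, and we picture the direction as horizontal. Lengths and angles, however, always refer to the actual metric.

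The centers cut $C_n$ into an upper and a lower half. The cores of the two halves differ by $\pm(\ell_1+\ell_2)$, and $\iota\tau$ takes one to the reverse of the other. So $b$ takes the values $2n$ and $-2n$ on them.

Suppose that the limit curve avoids the marked points. Then it is a multiple of a core. It cannot lie in a half of $C_n$, since $b(W)=0$. So it is a multiple of the core of some $C_p$, $p\ne n$, and Theorem \ref{confine} holds.

From now on the limit curve is a cyclic chain of parallel saddle connections. At each junction the trajectories pass either {\it over} or {\it under} the marked point, according to the wall of the corridor to which it belongs. The angle of the chain on that side is $\pi$, since this is the limit of the angle subtended by a straight segment passing closer and closer to the point. The lift of $W$ is homotopic in $X^\circ$ to the chain pushed off the marked points to the indicated sides. We say that a saddle connection is {\it crossed upward} if the chain passes under its initial point and over its terminal point, and {\it crossed downward} in the opposite case.

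Now fix a small $\varepsilon>0$ such that $W$ touches $T_\varepsilon$, and put $\kappa=2n\varepsilon$. Replacing every triangle of $X$ by $T_\varepsilon$ gives a new flat metric, for which $\tau$ and $\iota$ are still isometries. Unfold the corridor in this metric. Let $P_j$ be the new positions of the successive junctions of the chain, and let $e_j=P_{j+1}-P_j$. Introduce three periodic sequences:
\begin{itemize}
\item $z_j$, the signed distance by which the line passes above $P_j$;
\item $s_j$, the {\it slope}, that is, the counterclockwise angle from $e_j$ to the line;
\item $\omega_j$, the {\it turning}, that is, the counterclockwise angle from $e_{j-1}$ to $e_j$.
\end{itemize}
The angles tend to $0$ with $\varepsilon$, and
\begin{equation} \label{step}
z_{j+1}=z_j+|e_j|\sin s_j,\qquad s_j=s_{j-1}-\omega_j .
\end{equation}
The turning depends only on the two saddle connections and on the side on which the junction is passed. It is unchanged by $\tau$.

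\begin{lemma} \label{rules}
(i) The slope is $\ge0$ at an upward crossing and $\le0$ at a downward one. These inequalities are strict if $W$ occurs in $T_\varepsilon$.\\
(ii) The total turning along a closed chain is $\pm2\varepsilon b$, with a fixed sign.\\
(iii) Passing over a center increases the slope by $\kappa$, and passing under it decreases the slope by $\kappa$.
\end{lemma}

\proof
We have $z_j\ge0$ when the chain passes over $P_j$ and $z_j\le0$ when it passes under, with strict inequalities if $W$ occurs. Together with (\ref{step}) this gives (i).

The total turning is small, and it agrees modulo $2\pi$ with the rotation of the holonomy, $\pm2b(\vartheta+\varepsilon)$. Since $2n$ divides $b$, this gives (ii).

The two saddle connections that meet at a center are exchanged by $\iota$. So, on either side, the angle between them is half of the cone angle $4n(\vartheta+\varepsilon)$, that is, $\pi+\kappa$. This gives (iii).
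\proofend

Let us list the saddle connections that join vertices of the polygons; for the moment we do not subdivide them at the centers. Let $\alpha_q$ be the chord of $\Pi_1$ that is the lower base of strip $q-1$ and the upper base of strip $q+1$, and let $\beta_q=\iota\tau\alpha_q$. Then $\alpha_1=\beta_1$ and $\alpha_{2n-1}=\beta_{2n-1}$, while the chords with indices $0$ and $2n$ are empty. The cylinder $C_p$ has
$$
\mbox{upper boundary}\ \ \alpha_{p-1}\cup\beta_{p+1},\qquad
\mbox{lower boundary}\ \ \alpha_{p+1}\cup\beta_{p-1}.
$$
A {\it collar} is a thin strip inside a cylinder along one of its two boundaries.

Form a graph whose vertices are the chords of the given direction and whose edges are the collars. A collar joins the two chords on its boundary, and it is a loop if there is only one. Every vertex meets two edges, one lying over the chord and one lying under it. A chain of chords is a closed walk on this graph, and it crosses a chord when it arrives by one of these edges and leaves by the other.

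Going back and forth along an edge, or once around a loop, amounts to going once around the collar (a center on its boundary being passed on the side of the collar). For a collar of $C_p$, $p\ne n$, the total turning is zero, by Lemma \ref{rules} (ii) and Theorem \ref{recursion} (i). A closed walk on a tree uses each edge equally often in the two directions. We obtain:

\begin{lemma} \label{tree}
Consider a part of the graph that is a path, possibly with a loop at one end, made of collars of cylinders $C_p$ with $p\ne n$. Suppose that a walk stays in this part and passes a center, if at all, only on the side of the adjacent collar. Then the slope on each saddle connection is the same at all visits. If the walk is closed, its homology class is a non-negative combination of the cores of these cylinders.
\end{lemma}

\subsection{The side direction}

In this direction the two centers lie on the core of $C_n$, which is disjoint from the chords. Suppose first that the chain runs along this core. It cannot always pass on the same side, because $b(W)=0$. So it makes an upward crossing, with slope $\ge0$. By Lemma \ref{rules} (iii), the slope is then positive for as long as the chain passes over the centers. Hence a downward crossing never comes, which is a contradiction.

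Thus the chain consists of chords with odd indices. The graph is a cycle. Removing the two collars of $C_n$ leaves the path
$$
\cdots\ \beta_3\ \stackrel{\rm under}{\longleftrightarrow}\ \alpha_1\ \stackrel{\rm over}{\longleftrightarrow}\ \alpha_3\ \stackrel{\rm under}{\longleftrightarrow}\ \cdots
$$
and its image under $\tau$. This path is made of the collars of $C_2,C_4,\dots,C_{n-2}$, and its ends are $\alpha_{n-1}$ and $\beta_{n-1}$. Each collar of $C_n$ joins one of the ends to its image under $\tau$. Modulo $\tau$, therefore, the graph is this path with a loop at each end. By Lemma \ref{rules} (ii) and the symmetry $\tau$, one of these loops changes the slope by $\kappa$ and the other by $-\kappa$.

\begin{lemma} \label{side}
The walk does not use the collars of $C_n$.
\end{lemma}

\proof
We work modulo $\tau$. By Lemma \ref{tree}, to every chord $\sigma$ of the path one can assign a number $t(\sigma)$, with $t(\alpha_1)=0$, such that the quantity
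$$
R=(\mbox{slope on }\sigma)-t(\sigma)
$$
changes only in the two loops. Since $R$ is periodic, a walk that uses one loop uses both.

In that case the walk contains three consecutive stages: it travels from the loop at $\beta_{n-1}$ to the loop at $\alpha_{n-1}$ with a constant value $R_1$; it uses the latter loop one or more times, without using the former; and it travels back with a constant value $R_2$. Thus $R_2-R_1$ is a non-zero multiple of $\kappa$.

In the first stage the walk crosses $\alpha_1$ upward and $\alpha_3$ downward. In the last stage it crosses $\alpha_3$ upward and $\alpha_1$ downward. By Lemma \ref{rules} (i),
$$
R_1\ge0\ge R_2\qquad{\rm and}\qquad R_2\ge-t(\alpha_3)\ge R_1 .
$$
So $R_1=R_2$, a contradiction.
\proofend

\subsection{The diagonal direction}

Now the chords have even indices, and the graph consists of two paths exchanged by $\tau$. Each contains one collar of each of $C_1,C_3,\dots,C_{2n-1}$, in this order, the first and the last being loops. We may assume that the walk lies in the path that contains $\alpha_n$.

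The chord $\alpha_n$ is the middle vertex of this path. The center $c_1$ divides it into two saddle connections, $\lambda'$ followed by $\lambda''$. Over $\alpha_n$ lies a collar $U$ of $C_{n-1}$, which joins it to $\beta_{n-2}$. Under it lies a collar $L$ of $C_{n+1}$, which joins it to $\beta_{n+2}$. These two collars begin the {\it upper} and the {\it lower half} of the path. The involution $\iota$ exchanges the halves, exchanges $\lambda'$ with $\lambda''$, and reverses the direction of motion.

\begin{lemma} \label{diagonal}
The walk crosses neither $\lambda'$ nor $\lambda''$.
\end{lemma}

\proof
Describe a visit to $\alpha_n$ by three letters, o (over) or u (under), for the initial point, the center and the terminal point. Let $s$ be the slope on $\lambda'$ at this visit, and $s^+$ the slope on $\lambda'$ at the next visit.

By Lemma \ref{rules} (iii), the slope on $\lambda''$ is $s+\kappa$ or $s-\kappa$, according as the middle letter is o or u. By Lemma \ref{tree}, a visit ooo or uuu has $s^+=s$. So an excursion into the upper half, from the end of $\lambda''$ to the beginning of $\lambda'$, changes the slope by $-\kappa$, and an excursion into the lower half changes it by $\kappa$.

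The type ouo would require $s\le0\le s-\kappa$, and the type uou would require $s+\kappa\le0\le s$. Both are impossible. For the remaining types we get the following table.

\begin{center}
\begin{tabular}{|c|c|c|c|}
\hline
Type & Crossing & Condition & $s^+$\\
\hline
ouu & $\lambda'$ downward & $s\le0$ & $s$\\
oou & $\lambda''$ downward & $s\le-\kappa$ & $s+2\kappa$\\
uoo & $\lambda'$ upward & $s\ge0$ & $s$\\
uuo & $\lambda''$ upward & $s\ge\kappa$ & $s-2\kappa$\\
\hline
\end{tabular}
\end{center}

Assume that crossings occur. Downward and upward ones alternate. After a downward crossing one has $s^+\le\kappa$, and an upward crossing must produce $s^+\le0$ for the next downward one to be possible. So every upward crossing is either uoo with $s=s^+=0$, or uuo with $s=\kappa$ and $s^+=-\kappa$.

In the first case, the table forces the next crossings to be ouu, uoo, ouu, and so on, all with $s=0$. In the second case it forces them to be oou with $s=-\kappa$ and uuo with $s=\kappa$, alternately. In other words, either only $\lambda'$ is crossed and its slope is always zero, or the same holds for $\lambda''$. The map $\iota$, combined with reversal of the walk, exchanges these two possibilities. We consider the first.

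Since $\lambda'$ has zero slope, $z$ takes the same value at its two ends. At a crossing this value is both $\ge0$ and $\le0$, so $z=0$ there. Follow the walk from an upward crossing to the next downward one. It stays in the upper half, the slope on $\lambda''$ is $\kappa$, and the slope on $\beta_{n-2}$ is a constant.

We claim that $\beta_{n-2}$ is not crossed on this stretch. Otherwise it is crossed in both directions, and its slope is zero. Then, until the first crossing, $z$ increases along $\lambda''$ and is constant along $\beta_{n-2}$ and $\lambda'$. So $z>0$ at the end of $\beta_{n-2}$, and the walk cannot pass under that point. This proves the claim.

Hence the stretch consists of a positive number of full turns around $U$, and it begins and ends at the center with $z=0$. In the metric of $T_\varepsilon$, the boundary of $U$ unfolds to a periodic broken line, whose period is a non-zero translation $v$. We have shown that $v$ is parallel to the unfolded trajectory, and therefore to the edges $\lambda'$ of this broken line.

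The same argument, applied to a stretch in the lower half, shows that the period of the unfolded boundary of $L$ is parallel to its edges $\lambda'$. The isometry $\iota$ takes $L$ to $U$ and $\lambda'$ to $\lambda''$. So $v$ is also parallel to the edges $\lambda''$ of the first broken line. But these make the small non-zero angle $\kappa$ with the edges $\lambda'$, a contradiction.
\proofend

\subsection{Further proofs}

We complete the proof of Theorem \ref{confine}. By Lemmas \ref{side} and \ref{diagonal}, after applying $\tau$ if necessary, the walk uses only collars of $C_2,C_4,\dots,C_{n-2}$, or only collars of $C_1,C_3,\dots,C_{n-1}$. In both cases Lemma \ref{tree} applies, and it gives the required form of the homology class.

If the walk uses two different edges, then it crosses some chord both upward and downward, with the same slope. When $W$ occurs in $T_\varepsilon$, this contradicts the strict inequalities of Lemma \ref{rules} (i). So in that case the walk stays in a single collar, and only one $m_p$ is non-zero. Theorem \ref{confine} is proved.

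Next we deduce Theorem \ref{stable}. If it were false, then a single stable word $W$ would occur in $T_\varepsilon$ for a sequence $\varepsilon\to0^+$. By Theorem \ref{confine}, $a(W)=\pm m_pa_p$ with $m_p>0$. This is non-zero by Corollary \ref{signs} (i), which contradicts stability.

Finally, we prove Theorem \ref{main}. Let $n=4$, and suppose that a stable word $W$ touches $T_\varepsilon$ for a sequence $\varepsilon\to0^+$. By Theorem \ref{confine},
$$
a(W)=\pm m_2a_2\qquad{\rm or}\qquad a(W)=\pm(m_1a_1+m_3a_3),
$$
where the coefficients are non-negative and not all zero. By Corollary \ref{signs}, neither expression vanishes. So there is no such word.

There are finitely many words of even length at most $2N$. Choose $\varepsilon_0$ so that no stable word among them touches $T_\varepsilon$ for $0<\varepsilon<\varepsilon_0$. By (\ref{lines}), the tiles of the other words lie in finitely many lines. Decreasing $\varepsilon_0$, we may assume that none of these lines, except the isosceles line itself, contains a triangle $T_\varepsilon$ with $0<\varepsilon<\varepsilon_0$. Each such $T_\varepsilon$ then has a neighborhood that meets our finitely many tiles only along the isosceles line. This is the assertion of the theorem.

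\section{Expected further results} \label{further}

The hypothesis $n=4$ enters the proof of Theorem \ref{main} only through Corollary \ref{signs} (ii) and the fact that there is just one even index $0<p<4$. For larger $n$ the signs can be mixed. If $n=8$ and $\varphi=BA^{-1}BA^{-1}B$, then Theorem \ref{recursion} gives
$$
(a_1,a_3,a_5,a_7)=(11,\,17,\,7,\,-3),
$$
so a non-negative combination of these four cores can be stable.

Theorem \ref{confine} still restricts the possible counterexamples. If a neighborhood of $V_n$, with $n$ a power of two, has a finite covering by tiles, then some stable word touches $T_\varepsilon$ for a sequence $\varepsilon\to0^+$. Its walk must go around two adjacent cylinders whose windings have opposite signs. It must also cross their common saddle connection in both directions, and hence with slope exactly zero.

We expect that two such cylinders never remain parallel when $V_n$ is deformed along the isosceles line, and that this rules out the remaining words. We have not proved it, and the conjecture of Hooper and Schwartz remains open for $n=8,16,\dots$

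\end{document}
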